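\documentclass[oneside,article]{memoir}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\counterwithout{section}{chapter}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pH}{\widetilde{H}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cls}[1]{\langle #1 \rangle}

\title{A short proof of the cubical Hurewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the Hurewicz theorem for cubical Kan complexes with connections by writing down the inverse of the Hurewicz map, in all degrees at once.
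The main step is a proof of the homotopy addition theorem that clears the faces of a cube one by one, in the manner of Gaussian elimination.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: 55N10 (primary), 55Q05, 55U35 (secondary).}}

\section*{Introduction}

According to the Hurewicz theorem, homotopy and homology first become non-trivial in the same way: if a pointed space $X$ is $(n-1)$-connected, where $n \geq 1$, then $\pH_n X$ is the abelianization of $\pi_n X$.
Carranza, Kapulkin, and Tonks \cite{CKT} gave a combinatorial proof of this statement for cubical Kan complexes with connections.
The purpose of this paper is to give a simpler one.

The argument of \cite{CKT} passes through the free cubical abelian group on $X$.
It splits a cubical abelian group into normalized and degenerate parts, identifies the homotopy of such a group with its homology, and estimates how far the free functor commutes with taking loops.
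This reduces the theorem to degree one, which is treated separately.
None of these steps is needed here.
We work inside $X$, and the proof consists of one lemma, one induction on the faces of a cube, and one induction on skeleta.
Apart from the definitions, it relies only on the group structure of $\pi_n$ and on the skeletal filtration of a cubical set.

The plan of the proof is classical.
One deforms all cells of dimension less than $n$ to the basepoint, following Eilenberg \cite{Eil}, and then applies the homotopy addition theorem (see Hu \cite{Hu}), which says that the signed sum of the faces of a cell vanishes in $\pi_n^{\ab}$.
For simplicial Kan complexes, treatments in this spirit can be found in \cite[\S 13]{May} and \cite{Ste}, and the addition theorem also in \cite[Tag 00VU]{Lur}.
A different route is to transport the topological theorem along geometric realization; Kishimoto and Tong \cite{KT} recently used a comparison with the realization to obtain a Hurewicz theorem for discrete homotopy groups.

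In the classical plan, the difficulty lies in the addition theorem, and our contribution is a short derivation of it from the Kan condition.
Filling an open box allows us to divide one cube by another, and $2n$ divisions by degeneracies and connections turn the given cube into one of those that define the product in $\pi_n$.
The idea of using such cubes to clear faces is not ours.
It underlies the folding operation of Brown and Higgins \cite{BH}, who work with strict compositions, and the normalization of cubical abelian groups in \cite{CKT}.
The point is that it can be carried out in an arbitrary Kan complex, with no algebraic structure on the cubes.

Sections~\ref{sec:cset}, \ref{sec:homotopy}, and~\ref{sec:homology} fix our conventions on cubical sets, their homotopy groups, and their homology, which agree with those of \cite{CKT}.
The whole proof is in Section~\ref{sec:hurewicz}.

\section{Cubical sets and Kan complexes} \label{sec:cset}

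We start with notation for cubes and with the form of the Kan condition that we will use.

The category $\square$ has as objects the posets $[1]^k = \{0 \leq 1\}^k$ for $k \geq 0$.
Its maps are generated by the \emph{faces} $\partial_{i,\eps}$, which insert $\eps \in \{0,1\}$ as the $i$-th coordinate; the \emph{degeneracies} $\sigma_i$, which delete the $i$-th coordinate; and the \emph{connections} $\gamma_{i,0}$ and $\gamma_{i,1}$, which replace coordinates $i$ and $i+1$ by their maximum and their minimum, respectively.
A \emph{cubical set} $X$ is a presheaf on $\square$, with operators acting on the right.
We call $u\partial_{i,\eps}$ the face of $u$ in \emph{position} $p = (i,\eps)$, and also denote it by $u\partial_p$.
Faces satisfy
\begin{equation} \label{eq:faces}
  u\partial_{j,\eta}\partial_{i,\eps} = u\partial_{i,\eps}\partial_{j-1,\eta} \qquad (i<j).
\end{equation}
The cube $u\sigma_i$ has $u$ in positions $(i,0)$ and $(i,1)$, and the cube $u\gamma_{i,0}$ has $u$ in positions $(i,0)$ and $(i+1,0)$.
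Every other face of these two cubes is a degeneracy or a connection of a face of $u$.

\begin{notation}
We read a $(k+1)$-cube $g$ as a homotopy in its last coordinate.
Its \emph{source} is $g\partial_{k+1,0}$, its \emph{target} is $g\partial_{k+1,1}$, and its \emph{sides} are the faces $g\partial_{i,\eps}$ with $i \leq k$.
We write $g \colon u \to u'$ if $g$ has source $u$ and target $u'$.
\end{notation}

For example, if $u$ is a $k$-cube, then $u\sigma_{k+1} \colon u \to u$ has sides $u\partial_{i,\eps}\sigma_k$.
Homotopies form a cubical set $PX$, where $(PX)_k = X_{k+1}$ and a map $f$ of $\square$ acts as $f \times \mathrm{id}_{[1]}$.
The faces of a cube of $PX$ are its sides, and source and target are cubical maps $PX \to X$.

\begin{definition}
An \emph{open box} in $X$ is a family of $k$-cubes $g_{i,\eps}$, indexed by all but one of the positions of a $(k+1)$-cube, such that
\begin{equation} \label{eq:box}
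  g_{j,\eta}\partial_{i,\eps} = g_{i,\eps}\partial_{j-1,\eta} \qquad (i<j).
\end{equation}
We say that $X$ is a \emph{Kan complex} if for each open box there is a $(k+1)$-cube having the given faces.
\end{definition}

\begin{lemma} \label{lem:extension}
Let $u$ be a $k$-cube of a Kan complex.
For $1 \leq i \leq k$ and $\eps = 0,1$, let $g_{i,\eps}$ be a $k$-cube with source $u\partial_{i,\eps}$, and suppose that \eqref{eq:box} holds for $i<j\leq k$.
Then there is a cube $u \to u'$ with sides $g_{i,\eps}$, and $u'\partial_{i,\eps}$ is the target of $g_{i,\eps}$.
\end{lemma}

\begin{proof}
Together with $g_{k+1,0} = u$, the given cubes form an open box.
Fill it, and read off the faces of the target from \eqref{eq:faces}.
\end{proof}

Note that the hypotheses of the lemma involve only the sources and the sides of the cubes $g_{i,\eps}$.

A cube is \emph{non-degenerate} if it is neither a degeneracy nor a connection of another cube.
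Since $\square$ is an Eilenberg--Zilber category \cite[\S 1.2]{DKLS}, we have the usual skeletal filtration \cite[\S 1.3]{Cis}.

\begin{proposition} \label{prop:skeleta}
The $k$-skeleton of a cubical set $X$ is obtained from its $(k-1)$-skeleton by attaching the non-degenerate $k$-cubes along their boundaries.
Thus one may define a cubical map $X \to Y$ by induction on dimension, sending each non-degenerate cube $u$ to any cube of $Y$ of the same dimension whose faces are the images of the faces of $u$. \qed
\end{proposition}

\section{Homotopy groups} \label{sec:homotopy}

Next, we spell out the definition $\pi_k X = \pi_0 \Omega^k X$ of Carranza and Kapulkin \cite{CK} in terms of the cubes of $X$.

Let $X$ be a Kan complex with basepoint $x \in X_0$.
In every dimension, we write $*$ for the cube that is constant at $x$.
A \emph{$k$-sphere} is a $k$-cube all of whose faces are $*$; in particular, every vertex is a $0$-sphere.
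The vertices of the Kan complex $\Omega^k X$ are the $k$-spheres, and its edges are the $(k+1)$-cubes all of whose sides are $*$.
Hence $\pi_k X$ consists of the classes $[a]$ of $k$-spheres, where $[a] = [b]$ if and only if there is a cube $a \to b$ all of whose sides are $*$.
We call $X$ \emph{$(n-1)$-connected} if $\pi_k X$ is a singleton for $0 \leq k < n$.

\begin{definition}
Let $n \geq 1$ and let $a$, $b$, $c$ be $n$-spheres.
A \emph{concatenation cube} for $a$ and $b$ is an $(n+1)$-cube $c \to b$ whose side in position $(n,0)$ is $a$ and whose other sides are $*$.
\end{definition}

By the Kan condition, any two $n$-spheres $a$ and $b$ admit a concatenation cube.

\begin{theorem}[{\cite[\S\S 3--4]{CK}}] \label{thm:group}
For $n \geq 1$, the set $\pi_n X$ is a group with unit $[*]$, in which $[a][b] = [c]$ whenever $c$ is the source of a concatenation cube for $a$ and $b$.
This group is abelian for $n \geq 2$. \qed
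\end{theorem}

Commutativity will be needed only for Corollary~\ref{cor:hurewicz}, and we reprove it in Remark~\ref{rmk:abelian}.

\section{Cubical homology} \label{sec:homology}

From homology, we need nothing beyond its definition.

\begin{definition} \label{def:homology}
For a pointed cubical set $X$, let $C_k X$ be the free abelian group on $X_k$, modulo $*$ and all cubes of the form $v\sigma_i$ or $v\gamma_{i,0}$.
The formula
\[ du = \sum_{i=1}^{k} \sum_{\eps = 0,1} (-1)^{i+\eps}\, u\partial_{i,\eps} \qquad (u \in X_k) \]
makes these groups into a chain complex (see \cite{BGJW}), whose homology is the \emph{reduced homology} $\pH_* X$.
\end{definition}

\section{The Hurewicz theorem} \label{sec:hurewicz}

We now prove the addition theorem (Theorem~\ref{thm:addition}), deform the low-dimensional cubes to the basepoint (Proposition~\ref{prop:deformation}), and combine the two to invert the Hurewicz map (Theorem~\ref{thm:hurewicz}).

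Fix a pointed Kan complex $X$ and $n \geq 1$.
We write the abelianization $\pi_n^{\ab} X$ additively, and denote the image of $[a]$ in it by $\cls{a}$.
Call an $(n+1)$-cube $w$ \emph{spherical} if all of its faces are $n$-spheres, and in that case put
\[ \delta(w) = \sum_{i=1}^{n+1} \sum_{\eps=0,1} (-1)^{i+\eps} \cls{w\partial_{i,\eps}} \in \pi_n^{\ab} X. \]

\begin{theorem}[Homotopy addition] \label{thm:addition}
Every spherical cube $w$ satisfies $\delta(w) = 0$.
\end{theorem}

The proof rests on the following lemma, which says informally that $w$ can be written as any given cube $u$ with the same source, followed by another cube $v$.

\begin{lemma}[Division] \label{lem:division}
Let $u \colon a \to b$ and $w \colon a \to c$ be spherical.
There is a spherical cube $v \colon b \to c$ such that, for every side position $p$,
\begin{enumerate}
  \item $[u\partial_p][v\partial_p] = [w\partial_p]$ in $\pi_n X$;
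  \item if $u\partial_p = w\partial_p$, then $v\partial_p = *$.
\end{enumerate}
In particular, $\delta(w) = \delta(u) + \delta(v)$.
\end{lemma}

\begin{proof}
For each side position $p$, choose a concatenation cube $g_p$ with source $w\partial_p$ and with $u\partial_p$ in position $(n,0)$.
It exists by Lemma~\ref{lem:extension}: all the prescribed faces are spheres, so every hypothesis reads $* = *$, and the resulting target is a sphere.
If $u\partial_p = w\partial_p$, take $g_p = w\partial_p\gamma_{n,0}$, whose target is $*$.
Finally, put $g_{n+1,0} = u$ and $g_{n+1,1} = c\sigma_{n+1}$.

For every position $p$, the source of $g_p$ is now $w\partial_p$.
We check \eqref{eq:box}.
For $i<j\leq n$, both cubes in that equation are $*$, since they are faces of concatenation cubes in directions less than $n$.
For $j = n+1$, the equations are
\[ u\partial_{i,\eps} = g_{i,\eps}\partial_{n,0} \qquad \text{and} \qquad * = g_{i,\eps}\partial_{n,1}, \]
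which hold by the choice of $g_{i,\eps}$.
Lemma~\ref{lem:extension}, applied to $w$, therefore gives a cube $v$ whose faces are the targets of the $g_p$.
So $v$ is a spherical cube $b \to c$ satisfying (1) and (2).
The formula for $\delta$ follows from (1) and from $\cls{a} - \cls{c} = (\cls{a} - \cls{b}) + (\cls{b} - \cls{c})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:addition}]
List the $2n+2$ positions in the order
\[ (n+1,0), \quad (1,1),\ (1,0), \quad (2,1),\ (2,0), \quad \dots, \quad (n,1),\ (n,0), \quad (n+1,1). \]
We show, by descending induction on $m = 2n, \dots, 0$, that $\delta(w) = 0$ whenever $w$ has $*$ in the first $m$ positions.

If $m = 2n$, then $w$ is a concatenation cube with source $*$, so
\[ \delta(w) = (-1)^n \bigl( \cls{w\partial_{n,0}} + \cls{w\partial_{n+1,1}} \bigr) = 0. \]

If $m < 2n$, let $p$ be the $(m+1)$-st position, let $a = w\partial_p$, and define a cube $u$ and a position $q$ by the following table.
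\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  p & u & q \\ \hline
  (n+1,0) & a\gamma_{n,0} & (n,0) \\
  (i,1),\ i \leq n & a\sigma_i & (i,0) \\
  (i,0),\ i < n & a\gamma_{i,0} & (i+1,0)
\end{array}
\]
Since $a$ is a sphere, $u$ has $a$ in positions $p$ and $q$, and $*$ elsewhere.
These two positions carry opposite signs, so $\delta(u) = 0$.
Moreover, $q$ comes after $p$ and is not the last position.
Thus $u$ has target $*$ and agrees with $w$ in the first $m+1$ positions; in particular, $u$ and $w$ have the same source.
Lemma~\ref{lem:division} gives a spherical cube $v$ with $*$ in the first $m+1$ positions and with $\delta(w) = \delta(v)$.
By induction, $\delta(v) = 0$.
\end{proof}

Connectivity enters only through the next statement, a cubical form of Eilenberg's deformation.

\begin{proposition} \label{prop:deformation}
If $X$ is $(n-1)$-connected, then there are cubical maps $D \colon X \to PX$ and $r \colon X \to X$ such that $D* = *$, such that $Du \colon u \to ru$ for every cube $u$, and such that $ru = *$ whenever $u$ has dimension less than $n$.
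\end{proposition}

\begin{proof}
We construct $D$ using Proposition~\ref{prop:skeleta}, and define $ru$ to be the target of $Du$.
As source and target are cubical maps, it suffices to meet the requirements on non-degenerate cubes.
Send the basepoint to $*$, and let $u$ be any other non-degenerate cube, of dimension $k$.
Since $D$ is a cubical map on the $(k-1)$-skeleton, Lemma~\ref{lem:extension} provides a cube $g \colon u \to a$ with sides $D(u\partial_{i,\eps})$.
If $k \geq n$, put $Du = g$.

If $k < n$, then the faces of $a$ are $r(u\partial_{i,\eps}) = *$.
So $a$ is a $k$-sphere, and by connectivity there is a cube $e \colon a \to *$ all of whose sides are $*$.
The sides $g\partial_p\sigma_{k+1}$ of $g\sigma_{k+2}$ satisfy the hypotheses of Lemma~\ref{lem:extension} for $g$.
They continue to do so if we replace the one in position $(k+1,1)$, namely $a\sigma_{k+1}$, by $e$, because these two cubes have the same source and sides.
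The lemma then yields a cube with the same source and sides as $g$, but with target $*$.
Take this cube as $Du$.
\end{proof}

\begin{definition} \label{def:hurewicz}
The \emph{Hurewicz homomorphism} $h \colon \pi_n X \to \pH_n X$ sends $[a]$ to the homology class of the cycle $a$.
\end{definition}

This is well defined, since a cube $a \to b$ whose sides are $*$ has boundary $\pm(a-b)$.
It is a homomorphism, since a concatenation cube for $a$ and $b$ with source $c$ has boundary $\pm(a+b-c)$.
It is also the map considered in \cite{CKT}, which regards $a$ as a sphere in the free cubical abelian group on $X$ and then takes its homology class.

\begin{theorem} \label{thm:hurewicz}
Let $n \geq 1$ and let $X$ be an $(n-1)$-connected pointed Kan complex.
Then the Hurewicz homomorphism induces an isomorphism $h \colon \pi_n^{\ab} X \to \pH_n X$.
\end{theorem}

\begin{proof}
Take $D$ and $r$ as in Proposition~\ref{prop:deformation}.
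Since $r$ is cubical and sends all $(n-1)$-cubes to $*$, it sends $n$-cubes to spheres, and it sends degeneracies and connections of $(n-1)$-cubes to $*$.
Hence there is a homomorphism
\[ \varphi \colon C_n X \to \pi_n^{\ab} X, \qquad \varphi(u) = \cls{ru}. \]
For any $(n+1)$-cube $w$, the cube $rw$ is spherical, so $\varphi(dw) = \delta(rw) = 0$ by Theorem~\ref{thm:addition}.
Thus $\varphi$ induces a homomorphism $\pH_n X \to \pi_n^{\ab} X$, which we claim is inverse to $h$.

If $a$ is an $n$-sphere, then all sides of $Da \colon a \to ra$ are $D* = *$.
So $\varphi h \cls{a} = \cls{ra} = \cls{a}$.

For the other composite, $D$ preserves $*$ and commutes with degeneracies and connections, so it induces homomorphisms $C_k X \to C_{k+1} X$.
For an $n$-cube $u$, summing the sides, source, and target of $Du$ gives
\[ dDu = Ddu + (-1)^{n+1}(u - ru). \]
Therefore a cycle $z = \sum_j m_j u_j$ is homologous to $\sum_j m_j\, ru_j$, which represents $h\varphi(z)$.
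\end{proof}

Since $\pi_n X$ is abelian for $n \geq 2$, we obtain both of the main theorems of \cite{CKT}.

\begin{corollary} \label{cor:hurewicz}
Let $X$ be a pointed Kan complex.
\begin{enumerate}
  \item If $X$ is connected, then $h \colon \pi_1 X \to \pH_1 X$ is surjective, with kernel the commutator subgroup.
  \item If $n \geq 2$ and $X$ is $(n-1)$-connected, then $h \colon \pi_n X \to \pH_n X$ is an isomorphism. \qed
\end{enumerate}
\end{corollary}

We end with three comments on the argument.

\begin{remark}
The proof is unchanged if in Definition~\ref{def:homology} one divides by both kinds of connection, by the other kind, or by neither, because $D$ and $r$ commute with all of them.
No comparison between these chain complexes is required.
As we never used $\gamma_{i,1}$, the proof also applies to cubical sets having only the connections $\gamma_{i,0}$.
\end{remark}

\begin{remark} \label{rmk:abelian}
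The commutativity of $\pi_n X$ for $n \geq 2$ itself follows from Lemma~\ref{lem:division}.
Let $\alpha = [a]$ and $\beta = [b]$.
Divide $a\sigma_n$ by $b\gamma_{n-1,0}$, then by $a'\sigma_n$, and then by $b'\gamma_{n-1,0}$, where $a'$ and $b'$ are the sides in positions $(n,1)$ and $(n-1,0)$, respectively, of the cube being divided at that step.
The classes in positions $(n-1,0)$, $(n,0)$, $(n,1)$ change as follows:
\[ (1, \alpha, \alpha), \quad (\beta^{-1}, \beta^{-1}\alpha, \alpha), \quad (\beta^{-1}, \alpha^{-1}\beta^{-1}\alpha, 1), \quad (1, \beta\alpha^{-1}\beta^{-1}\alpha, 1). \]
The last cube has $*$ in every position other than $(n,0)$.
It is therefore a concatenation cube $* \to *$, and $\beta\alpha^{-1}\beta^{-1}\alpha = 1$.
\end{remark}

\begin{remark}
Two features of cubes keep the proof short.
First, a homotopy of a $k$-cube is a single $(k+1)$-cube, so the deformation $D$ is already a chain homotopy up to sign, and no prism has to be subdivided.
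Second, when a cube is divided in its last direction, each of its sides is also divided in its own last direction, and this is the direction that defines the product in $\pi_n$.
Consequently, we never have to compare concatenations in different directions.
\end{remark}

\end{document}
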